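\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{propdef}[theorem]{Proposition-Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\oT}{\overline{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tails}{tails}

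\begin{document}

\title[A noncommutative Kodaira embedding theorem]{A Kodaira embedding theorem for noncommutative K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kodaira embedding theorem in noncommutative geometry. Let $L$ be a positive Hermitian line bimodule with connection over a compact noncommutative K\"ahler manifold, with vertical deformation parameter $\kappa\geq1$. Under one further hypothesis, which is algebraic when $\kappa>1$ and analytic when $\kappa=1$, we show that $L$ is ample after an explicit Morita equivalence. Hence, the homogeneous coordinate ring is finitely generated, and holomorphic vector bundles embed fully faithfully in its Artin--Zhang category of graded modules. Moreover, the underlying $\mathrm{C}^\ast$-algebra is recovered by Berezin--Toeplitz quantisation, and so is nuclear and quasidiagonal. The Morita equivalence cannot be omitted. The theorem implies Kodaira's, and it applies to Connes--Landi deformations, to the $q$-monopole, and to noncommutative complex tori with real multiplication in every dimension.
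\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive line bundle is a classical $\mathrm{U}(1)$-gauge field whose field strength is a K\"ahler form. By Kodaira's theorem~\cite{Kodaira}, a compact complex manifold that carries such a field is a projective variety. By Serre's GAGA principle, its holomorphic vector bundles are then described by graded modules over a homogeneous coordinate ring. Both ends of this passage exist in noncommutative (NC) geometry. On the analytic side, there are complex and K\"ahler structures on differential calculi~\cite{BS,KLVS,OB}; on the algebraic side, there are the projective schemes of Artin--Zhang~\cite{AZ}. What has been missing is the passage itself. Indeed, Beggs--Smith~\cite[\S1.3]{BS} single out the lack of NC versions of the theorems of Kodaira, Chow, and Serre as the gap between the two subjects.

The known links concern particular spaces. Polishchuk~\cite{Pol} showed that NC $2$-tori with real multiplication are NC projective varieties, by moving the problem to an elliptic curve~\cite{PS}; see~\cite{AB} for Fourier--Mukai duality in higher dimensions. On quantum flag manifolds, the sections of homogeneous line modules are found by representation theory~\cite{KLVS,DG}; see~\cite{AKL} for bundles on the quantum projective line. Andersson~\cite{And} travels in the opposite direction, from a graded algebra to a $\mathrm{C}^\ast$-algebra. The closest general result is the Kodaira vanishing theorem of \'O~Buachalla--\v{S}\v{t}ov\'i\v{c}ek--van Roosmalen~\cite{OSR}. However, a vanishing theorem does not by itself produce a single section. The classical ways of producing sections are to blow up a point, to place a singular weight at a point, or to cut off a local section near a point, and none of these is available.

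Our goal is to construct enough holomorphic sections without points or symmetry. We start from \'Ca\'ci\'c's theory of Hermitian line bimodules with connection~\cite{Cac}. There, the powers of a line bimodule have curvature proportional to $q$-integers, where $q$ is determined by the \emph{vertical deformation parameter} $\kappa$. One has $\kappa=1$ in the commutative case, but not for the $q$-monopole or the real multiplication instanton. Our main result covers both r\'egimes. Write $E(k)\coloneqq E\otimes L^{\otimes k}$, and let $\Hom$ denote holomorphic maps.

\begin{theorem}\label{thm:main}
Let $B$ be a compact NC K\"ahler manifold, and let $L$ be a positive line bimodule with $\kappa\geq1$. If $\kappa>1$, suppose that $B$ satisfies the Bochner condition of Definition~\ref{def:bochner}. If $\kappa=1$, suppose that $L$ is regular in the sense of Definition~\ref{def:regular}. There exists a holomorphic vector bundle $W$, whose underlying module has $B$ as a direct summand, with the following properties.
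\begin{enumerate}[leftmargin=*]
\item For every holomorphic vector bundle $E$ and all large $k$, we have $H^1(E(k))=0$, and $E(k)$ is a holomorphic quotient of a finite direct sum of copies of $W$.
\item The algebra $\cA\coloneqq\bigoplus_{k\geq0}\Hom(W,W(k))$ is finitely generated, and the functor $E\mapsto\bigoplus_{k\geq0}\Hom(W,E(k))$ is an exact and fully faithful embedding of holomorphic vector bundles in the Artin--Zhang category $\tails(\cA)$.
\item The $\mathrm{C}^\ast$-completion of $B$ is recovered by Berezin--Toeplitz quantisation on the finite-dimensional spaces $\Hom(W,L^{\otimes k})$. In particular, it is nuclear and quasidiagonal.
\end{enumerate}
\end{theorem}

Thus, $L$ is ample once $B$ is replaced by the Morita equivalent algebra $\End_B(W)$. This replacement is necessary: it can happen that no positive power of $L$ is generated by its holomorphic sections (Example~\ref{ex:rm3}). In gauge-theoretic terms, part~(2) says that a connection with curvature of type $(1,1)$ is determined up to complex gauge equivalence by a finitely generated graded module.

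\subsection*{Overview of results}

In \S\ref{sec:2}, we define an NC K\"ahler manifold by asking that a Levi-Civita bimodule connection in the sense of Beggs--Majid~\cite{BM} preserve the complex structure. Compactness is a condition on the Laplacian of functions alone. We prove a Weitzenb\"ock formula and an NC version of the diamagnetic inequality~\cite{HSU}, which converts $L^2$-estimates into $\mathrm{C}^\ast$-norm estimates uniformly in the bundle. We then construct $W$, so that holomorphic maps out of $W$ are the polyanalytic sections of a fixed order. Such sections go back to Shimura's nearly holomorphic functions~\cite{Shi}. Their use here is suggested by Gabor frames with Hermite windows~\cite{GL,Abreu}, read through Luef's dictionary for NC tori~\cite{Luef}.

Next, in \S\ref{sec:3}, we study positive line bimodules. The proof of Theorem~\ref{thm:main} uses both the Bochner condition and regularity. We show that the former is automatic when $\kappa=1$ and that the latter is automatic when $\kappa>1$.

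Finally, in \S\ref{sec:4}, we prove Theorem~\ref{thm:main}. In place of Tian's peak sections~\cite{Tian}, we work with an entire frame at once. We smooth this frame by the heat semigroup and truncate it to low energy. A Landau level argument, cf.~\cite{Dem}, shows that the result is almost polyanalytic. We then correct it by an $L^2$-estimate and show that it remains a frame.

There are three running examples:
\begin{enumerate}[leftmargin=*]
\item K\"ahler manifolds and their Connes--Landi deformations: \ref{ex:cl1}, \ref{ex:cl2}, \ref{ex:cl3};
\item NC complex tori with real multiplication: \ref{ex:rm1}, \ref{ex:rm2}, \ref{ex:rm3};
\item the $q$-monopole: \ref{ex:q1}, \ref{ex:q2}, \ref{ex:q3}.
\end{enumerate}
Our arguments use only forms of degree at most $2$, and we make no claim about higher cohomology. We have not verified our hypotheses for quantum flag manifolds of higher dimension.

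\section{Compact NC K\"ahler manifolds}\label{sec:2}

Let $B$ be a unital pre-$\mathrm{C}^\ast$-algebra with completion $\fB$ and $\ast$-exterior algebra $(\Omega,\du)$. Tensor products of modules are over $B$, and $\wedge:\Omega^1\otimes\Omega^1\to\Omega^2$ denotes multiplication.

\subsection{Preliminaries on connections}

We follow the conventions of~\cite[\S\S2.2--2.3]{Cac}, which build on~\cite{BM18}. A \emph{Hermitian module} is a right pre-Hilbert $B$-module $M$ that has a finite basis, equipped with a Hermitian connection $\nabla:M\to M\otimes\Omega^1$. Here, a \emph{basis} is a family $(x_i)$ with $x=\sum_ix_i\ip{x_i}{x}$ for all $x$. We write $\du_\nabla$ for the extension of $\nabla$ to $M\otimes\Omega$ and $F_M\coloneqq\du_\nabla\nabla$ for the curvature.

A \emph{Hermitian bimodule} is a Hermitian module $G$ with a bounded left $\ast$-representation of $B$ and an isomorphism of graded bimodules $\sigma_G:\Omega\otimes G\to G\otimes\Omega$, the \emph{braiding}. The braiding must make $G\otimes\Omega$ an $\Omega$-bimodule on which $\du_\nabla$ obeys the graded Leibniz rule on both sides. The left Leibniz rule holds as soon as $\nabla(by)=\sigma_G(\du b\otimes y)+b\nabla y$ and $F_G$ is left linear. In this case,
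\begin{equation}\label{eq:herm}
\ip{\sigma_G(\alpha\otimes x)}{y}=\ip{x}{\sigma_G(\alpha^\ast\otimes y)}\in\Omega^1\qquad(\alpha\in\Omega^1,\ x,y\in G),
\end{equation}
and $M\otimes G$ is a Hermitian module with
\begin{equation}\label{eq:tensor}
\begin{aligned}
\nabla(x\otimes y)&=(1\otimes\sigma_G)(\nabla x\otimes y)+x\otimes\nabla y,\\
F_{M\otimes G}&=(1\otimes\sigma_G)(F_M\otimes1)+1\otimes F_G.
\end{aligned}
\end{equation}

A right linear map $\phi$ between Hermitian modules is bounded and adjointable. Its derivative $\nabla\phi\coloneqq\nabla\circ\phi-(\phi\otimes1)\circ\nabla$ is right linear and satisfies
\begin{equation}\label{eq:der}
\nabla(\phi\otimes1_G)=(1\otimes\sigma_G)(\nabla\phi\otimes1_G).
\end{equation}
We call $\phi$ \emph{parallel} if $\nabla\phi=0$. Adjoints and composites of parallel maps are parallel. A parallel bimodule map $\psi$ intertwines the braidings, so that $1_M\otimes\psi$ is parallel for every $M$.

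A \emph{row} in $M$ is a finite family $v=(v_1,\dotsc,v_r)$, which we view as a map $B^r\to M$. Thus $v^\ast v=(\ip{v_i}{v_j})\in M_r(B)$, $vv^\ast\in\End_B(M)$, and $\|v\|^2=\|v^\ast v\|=\|vv^\ast\|$. Operators act on rows entrywise. For rows $v$ in $M$ and $w$ in $G$, the row $v\otimes w\coloneqq(v_i\otimes w_j)_{i,j}$ has norm at most $\|v\|\|w\|$. None of our estimates will depend on the length of a row.

\subsection{K\"ahler structures and the Weitzenb\"ock formula}

\begin{definition}[cf.\ Beggs--Smith~\cite{BS}, Beggs--Majid~\cite{BM}]\label{def:kaehler}
We call $B$ an \emph{NC K\"ahler manifold} when $(B;\Omega,\du)$ is equipped with the following data.
\begin{enumerate}[leftmargin=*]
\item A complex structure, i.e., an algebra bigrading of $\Omega$ with $(\Omega^{p,q})^\ast=\Omega^{q,p}$ and $\du=\partial+\bar\partial$. We write $T\coloneqq\Omega^{0,1}$ and $\oT\coloneqq\Omega^{1,0}$, and we require that $\wedge:\oT\otimes T\to\Omega^{1,1}$ be bijective.
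\item A bimodule map $g:\Omega^1\otimes\Omega^1\to B$ and a connection $\nabla$ that make $\Omega^1=\oT\oplus T$ an orthogonal direct sum of Hermitian bimodules, where $\ip{\alpha}{\beta}\coloneqq g(\alpha^\ast\otimes\beta)$. We require that the braiding $\sigma$ preserve the bidegree of forms, that the curvature have type $(1,1)$, that $g$ and $\sigma$ be parallel on $\Omega^1\otimes\Omega^1$, and that
\[
\wedge\nabla=-\du,\qquad g\sigma=g,\qquad\ker\wedge=\ran(1+\sigma).
\]
\item A faithful bounded state $\tau$, such that $\dv\coloneqq g\nabla$ is $\ast$-preserving and $\tau\circ\dv=0$.
\end{enumerate}
\end{definition}

Fix such data. Then $\wedge\sigma=-\wedge$, so that \eqref{eq:tensor} gives
\begin{equation}\label{eq:torsion}
(1\otimes\wedge)\nabla=-\du_\nabla\quad\text{on }M\otimes\Omega^1.
\end{equation}
Since $g$ is parallel, it intertwines the braidings, which means that
\begin{equation}\label{eq:rotate}
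(g\otimes1)(1\otimes\sigma)=(1\otimes g)(\sigma^{-1}\otimes1).
\end{equation}
Given bases $(\eta_a)$ of $\oT$ and $(\xi_a)$ of $T$, set $\fg\coloneqq\sum_a\eta_a\otimes\eta_a^\ast$ and $\fg'\coloneqq\sum_a\xi_a\otimes\xi_a^\ast$. These are the coevaluations dual to $g$. In particular, they are central, and
\begin{equation}\label{eq:snake}
(g\otimes1)(\alpha\otimes\fg)=\alpha,\qquad(1\otimes g)(\fg\otimes\beta)=\beta\qquad(\alpha\in T,\ \beta\in\oT).
\end{equation}
Differentiating the second identity and using \eqref{eq:rotate} shows that $\nabla\fg=0$; likewise, $\nabla\fg'=0$. The \emph{K\"ahler form} is $\omega\coloneqq\mathrm{i}\,{\wedge}(\fg)$.

Let $M$ be a Hermitian module. Write $\nabla=\nabla'+\nabla''$ for the parts of type $(1,0)$ and $(0,1)$, and define right linear maps
\[
\hat F_M\coloneqq(1\otimes\wedge^{-1})F_M^{1,1},\qquad K_M\coloneqq(1\otimes g)\hat F_M,\qquad R_M\coloneqq(1\otimes g\otimes1)\hat F_{M\otimes T}.
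\]
Thus $\hat F_M:M\to M\otimes\oT\otimes T$, while $K_M$ acts on $M$ and $R_M$ acts on $M\otimes T$. Adjoints of differential operators refer to the $L^2$-inner product $\tau\ip{\cdot}{\cdot}$. Set $\Delta\coloneqq\nabla^\ast\nabla$ and $\Box\coloneqq\nabla''^\ast\nabla''$.

\begin{proposition}[cf.\ Mesland--Rennie~\cite{MR}]\label{prop:weitz}
For every Hermitian module $M$, we have $\nabla^\ast=-(1\otimes g)\nabla$, and
\begin{gather}
\Delta\ip{x}{y}=\ip{\Delta x}{y}+\ip{x}{\Delta y}-2\ip{\nabla x}{\nabla y}\qquad(x,y\in M),\label{eq:carre}\\
\nabla''\nabla'=(1\otimes\sigma)\nabla'\nabla''-\hat F_M,\qquad\nabla'^\ast\nabla'=\Box+K_M,\qquad\Delta=2\Box+K_M,\label{eq:ricci}\\
\nabla''\nabla''^\ast=\nabla''^\ast(1\otimes\sigma^{-1})\nabla''+R_M\quad\text{on }M\otimes T.\label{eq:weitz}
\end{gather}
\end{proposition}

\begin{proof}
Let $x\in M$ and $\xi\in M\otimes\Omega^1$, so that $\ip{x}{\xi}\in\Omega^1$. By \eqref{eq:tensor} and $g\sigma=g$,
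\[
\dv\ip{x}{\xi}=\ip{\nabla x}{\xi}+\ip{x}{(1\otimes g)\nabla\xi}\in B.
\]
Applying $\tau$ gives the formula for $\nabla^\ast$. Applying $\dv$ to $\du\ip{x}{y}=\ip{x}{\nabla y}+\ip{y}{\nabla x}^\ast$ gives \eqref{eq:carre}.

Next, $(1\otimes\wedge)\nabla\nabla=-F_M$ by \eqref{eq:torsion}. The $(1,1)$-part of this identity is the first equation of \eqref{eq:ricci}. The other two follow on applying $1\otimes g$.

Finally, since $g$ is parallel, $\nabla''\nabla''^\ast=-(1\otimes g\otimes1)\nabla''\nabla'$ on $M\otimes T$. By \eqref{eq:ricci} for $M\otimes T$ and \eqref{eq:rotate}, this equals
\[
-(1\otimes1\otimes g)(1\otimes\sigma^{-1}\otimes1)\nabla'\nabla''+R_M.
\]
Since $\sigma$ is parallel, we obtain \eqref{eq:weitz}.
\end{proof}

\subsection{Compactness and the diamagnetic inequality}

\begin{definition}\label{def:compact}
The NC K\"ahler manifold $B$ is \emph{compact} whenever the Laplacian $\Delta$ on $B\subset L^2(B,\tau)$ has the following properties.
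\begin{enumerate}[leftmargin=*]
\item It is essentially self-adjoint with compact resolvent. If $\mathcal H^s$ denotes the domain of $(1+\Delta)^{s/2}$, then $B=\bigcap_s\mathcal H^s$, and the $\mathrm{C}^\ast$-norm is continuous for the resulting Fr\'echet topology.
\item For $b\in B$, $\alpha\in\Omega^1$, and integers $s\geq0$, the map $x\mapsto bx$ is bounded $\mathcal H^s\to\mathcal H^s$, and the map $x\mapsto g(\alpha\otimes\du x)$ is bounded $\mathcal H^{s+1}\to\mathcal H^s$.
\item For $t>0$, the map $\mathrm{e}^{-t\Delta}$ is completely positive, and there is $V(t)<\infty$, such that $\|\mathrm{e}^{-t\Delta}x\|\leq V(t)\|\tau(x)\|$ for all $r$ and all positive $x\in M_r(B)$.
\end{enumerate}
\end{definition}

We take $V(t)$ to be the best constant, so that $V$ is non-increasing. To estimate it, let $(\phi_i)$ be an orthonormal eigenbasis of $\Delta$ with eigenvalues $z_i$, and let $r_i$ be the norm of right multiplication by $\phi_i$ on $L^2(B,\tau)$. Expanding $x=v^\ast v$ in this basis gives
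\begin{equation}\label{eq:V}
V(t)\leq\sum\nolimits_i\mathrm{e}^{-tz_i}\|\phi_i\|r_i.
\end{equation}

\begin{example}\label{ex:cl1}
Let $X$ be a compact K\"ahler manifold of complex dimension $n$. Then $C^\infty(X)$ is a compact NC K\"ahler manifold, where $\sigma$ is the flip. The usual heat kernel bound gives $V(t)\leq C(1+t^{-n})$.

Suppose that $\bT^d$ acts on $X$ by holomorphic isometries. The Connes--Landi deformation of $C^\infty(X)$ is the algebra of invariants in $C^\infty(X)\mathbin{\widehat\otimes}C^\infty_\theta(\bT^d)$, and the same formula deforms equivariant bundles compatibly with tensor products~\cite{CDV}. This transports all the data of Definition~\ref{def:kaehler}. The heat semigroup and the state are the restrictions of $\mathrm{e}^{-t\Delta}\otimes1$ and $\int_X\otimes\,1$. Hence, the deformation is compact, with the same bound on $V$.
\end{example}

\begin{example}\label{ex:rm1}
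Let $B$ be a smooth NC $2n$-torus with its canonical trace and its calculus generated by central closed $1$-forms $e^1,\dotsc,e^{2n}$. Any constant K\"ahler structure on their span makes $B$ an NC K\"ahler manifold, where $\nabla e^i=0$ and $\sigma(e^i\otimes e^j)=e^j\otimes e^i$. It is compact: the heat semigroup is a Gaussian average of automorphisms, and \eqref{eq:V} applies to the unitary monomials.
\end{example}

\begin{example}[cf.\ Majid~\cite{Maj}]\label{ex:q1}
Let $q>1$. We use the presentation of the $q$-monopole in~\cite[\S\S3.2--3.3]{Cac}. Thus $P=\mathcal O_q(\mathrm{SU}(2))=\bigoplus_jP_j$ is generated as a $\ast$-algebra by $a,c\in P_1$. The horizontal forms are generated over $P$ by $e^+$ and $e^-=-(e^+)^\ast$, with
\[
e^\pm p=q^{-j}pe^\pm\quad(p\in P_j),\qquad(e^\pm)^2=0,\qquad e^-e^+=-q^{-2}e^+e^-,
\]
and the horizontal derivative is $p\mapsto\partial_+(p)e^++\partial_-(p)e^-$. Let $\tau$ be the Haar state. By the orthogonality relations, an element of spin $\ell$ with unit $L^2$-norm has $\mathrm{C}^\ast$-norm at most $C^\ell$. By the modular property of $\tau$, a bound of the same form holds for right multiplication by it on $L^2$. Hence, all structure extends to the algebra of series $\sum_\ell p_\ell$, where $p_\ell$ has spin $\ell$ and decays faster than every exponential. Replace $P$ by this algebra.

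Let $B\coloneqq P_0$, $\oT\coloneqq P_{-2}e^+$, and $T\coloneqq P_2e^-$. The canonical connections on $P_{\mp2}$ give, for $e\in\{e^+,e^-\}$,
\[
\nabla(pe)=q^2\partial_+(p)\,e\otimes e^++q^{-2}\partial_-(p)\,e\otimes e^-,\qquad\sigma(e^\pm\otimes e)=q^{\pm2}e\otimes e^\pm.
\]
Set $g(e^+\otimes e^-)\coloneqq-1$ and $g(e^-\otimes e^+)\coloneqq-q^{-2}$, so that $\fg=-q^{-2}e^+\otimes e^-$. On each summand, $g$ and $\sigma$ are scalar multiples of identifications given by multiplication in $P$, so they are parallel. The other identities of Definition~\ref{def:kaehler}(2) follow from the displayed formulae. Part~(3) follows from $\dv(pe^-)=-\partial_+(p)$ and $\dv(pe^+)=-q^{-2}\partial_-(p)$.

The eigenvalue of $\Delta=2\partial_+\partial_-$ in spin $\ell\geq1$ is comparable to $q^{2\ell}$~\cite{LRZ}. Multiplication by an element of spin $\ell$ changes spin by at most $\ell$. Together with \eqref{eq:V}, these facts give all of Definition~\ref{def:compact} except complete positivity.

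For the latter, let $\chi_0$ be the counit. Given a functional $\chi$, let $\Psi_\chi$ be the coproduct followed by $1\otimes\chi$. By covariance, $\Delta=\Psi_\psi$ on polynomials, where $\psi\coloneqq\chi_0\Delta$. Both $\chi_0$ and $\psi$ factor through the average $\mathbb E$ over left translations by the circle, whose range is $\bC[c^\ast c]$. Since $\chi_0\partial_\pm(c^\ast c)=0$ and $\psi(c^\ast c)=-2q^{-2}$, Equation~\eqref{eq:carre} gives $\psi(f(c^\ast c))=-2q^{-2}f'(0)$. For $x>0$ in the spectrum of $c^\ast c$, let $\chi_x$ be $\mathbb E$ followed by evaluation at $x$. Then $\Psi_{\chi_x}$ is a unital completely positive map of $\fB$ that preserves spin. The spectrum accumulates at $0$, and $\Delta=\lim_{x\to0}2q^{-2}x^{-1}(1-\Psi_{\chi_x})$ in each spin. Exponentiating shows that $\mathrm{e}^{-t\Delta}$ is completely positive.
\end{example}

From now on, $B$ is compact. By the closed graph theorem, it is a Fr\'echet $\ast$-algebra.

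\begin{lemma}\label{lem:elliptic}
Let $M$ be a Hermitian module.
\begin{enumerate}[leftmargin=*]
\item Each $M_r(B)$ is closed under the holomorphic functional calculus in $M_r(\fB)$.
\item The operator $\Box$ on $M$ is essentially self-adjoint with compact resolvent, and $M$ is its Fr\'echet space of smooth vectors.
\item The parallel endomorphisms of $M$ form a finite-dimensional $\mathrm{C}^\ast$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
First, let $b\in M_r(B)$ be invertible in $M_r(\fB)$. By \eqref{eq:carre}, the commutator $[\Delta,b]$ has order one, so that $(1+\Delta)^sb(1+\Delta)^{-s}-b$ is compact for each integer $s\geq0$. Thus $b$ is injective and Fredholm of index zero on $(\mathcal H^{2s})^r$. It is therefore bijective on $B^r$, so $b^{-1}\in M_r(B)$. For Fr\'echet algebras, this implies (1)~\cite{Sch}.

Next, after adding a complement, we may assume that $M=B^r$ and $\nabla=\du+\alpha$ for a matrix $\alpha$ of $1$-forms. Then $2\Box$ differs from the Laplacian of functions by $-2g(\alpha\otimes\du(\cdot))$ and a left multiplication. This is a symmetric perturbation of order one, so (2) follows from the Kato--Rellich theorem and induction on $s$.

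Finally, by (1) and (2), a finite sum of eigenspaces of $\Box$ generates $M$. A parallel endomorphism preserves this finite-dimensional space and is determined by its restriction to it.
\end{proof}

For a row $v$, set $\|v\|_2\coloneqq\|\tau(v^\ast v)\|^{1/2}$. This is the operator norm of $v:\bC^r\to L^2(M)$. Hence, every $L^2$-estimate for linear operators on sections holds for rows with the same constant. The next result turns such estimates into $\mathrm{C}^\ast$-norm estimates.

\begin{proposition}[Diamagnetic inequality]\label{prop:dia}
Let $v$ be a row in a Hermitian module $M$, and set $v_t\coloneqq\mathrm{e}^{-2t\Box}v$. Then
\[
v_t^\ast v_t\leq\mathrm{e}^{2t\|K_M\|}\,\mathrm{e}^{-t\Delta}(v^\ast v).
\]
Hence, $\|v_t\|\leq\mathrm{e}^{t\|K_M\|}\|v\|$ and $\|v_t\|\leq\mathrm{e}^{t\|K_M\|}V(t)^{1/2}\|v\|_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:elliptic}, the function $y(s)\coloneqq\mathrm{e}^{-(t-s)\Delta}(v_s^\ast v_s)$ is differentiable on $[0,t]$. By \eqref{eq:carre}, \eqref{eq:ricci}, and complete positivity,
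\[
y'(s)=\mathrm{e}^{-(t-s)\Delta}\bigl(v_s^\ast(K_M+K_M^\ast)v_s-2(\nabla v_s)^\ast\nabla v_s\bigr)\leq2\|K_M\|\,y(s).
\]
Integration gives the first claim. The others follow from Definition~\ref{def:compact}(3).
\end{proof}

\subsection{Symmetric tensors and jet modules}

A \emph{holomorphic vector bundle} is a finitely generated projective right $B$-module $E$ with a flat $\bar\partial$-connection $\nabla'':E\to E\otimes T$. We write $H^0(E)$ and $H^1(E)$ for the first two cohomology groups of the complex $E\otimes\Omega^{0,\bullet}$. By Lemma~\ref{lem:elliptic}(1) and the existence of Chern connections~\cite{BM17}, every such $E$ underlies a Hermitian module with $F_E^{0,2}=0$. We call such Hermitian modules \emph{holomorphic}. In particular, $H^0(E)=\ker\Box$ is finite-dimensional.

Let $\sigma_i$ denote $\sigma$ acting on the factors $i$ and $i+1$ of a tensor power of $\Omega^1$. Set $S^0\coloneqq B$, $S^1\coloneqq T$, and
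\[
S^j\coloneqq\bigcap\nolimits_{i=1}^{j-1}\ran(1+\sigma_i)\subset T^{\otimes j}\qquad(j\geq2).
\]
By Lemma~\ref{lem:elliptic}(3), $S^j$ is the range of a projection in the $\ast$-algebra generated by the $\sigma_i$. This projection is a parallel bimodule map, so $S^j$ is a Hermitian bimodule. If $M$ is holomorphic, then so is each $M\otimes T^{\otimes j}$. Hence, by \eqref{eq:torsion} and induction,
\begin{equation}\label{eq:sym}
(\nabla'')^jM\subset M\otimes S^j.
\end{equation}

\begin{definition}\label{def:bochner}
Let $\zeta_0\coloneqq1$ and $\zeta_j\coloneqq\sigma_j^{-1}\cdots\sigma_1^{-1}$, acting on $T^{\otimes(j+1)}$. We say that $B$ satisfies the \emph{Bochner condition} whenever there are constants $\delta_j>0$ with $\sum_j\delta_j=\infty$, such that
\[
\forall j\geq0,\ \forall\xi\in S^{j+1},\qquad\re\ip{\xi}{\zeta_j\xi}\geq\delta_j\ip{\xi}{\xi}.
\]
\end{definition}

In Examples~\ref{ex:cl1} and~\ref{ex:rm1}, we may take $\delta_j=1$; in Example~\ref{ex:q1}, we may take $\delta_j=q^{2j}$. The sums $\sum_{i<j}\zeta_i$ are the deformed integers of the theory of Wick algebras~\cite{JSW}. Here they will be the energies of Landau levels, and the Bochner condition ensures that these tend to infinity.

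\begin{lemma}\label{lem:hormander}
Assume the Bochner condition. Let $M$ be a holomorphic Hermitian module with $\re R_M\geq\rho$ for a constant $\rho>0$, and let $\Pi$ be the orthogonal projection onto $H^0(M)$. Then $H^1(M)=0$, and $\|(1-\Pi)v\|_2\leq\rho^{-1/2}\|\nabla''v\|_2$ for every row $v$.
\end{lemma}

\begin{proof}
Let $\xi\in M\otimes T$ be closed. Then $\nabla''\xi\in M\otimes S^2$ by \eqref{eq:torsion}, so that $\|\nabla''^\ast\xi\|_2^2\geq\rho\|\xi\|_2^2$ by \eqref{eq:weitz}. Taking $\xi=\nabla''u$ for an eigenvector $u$ shows that every non-zero eigenvalue of $\Box$ is at least $\rho$. This proves the estimate. For general closed $\xi$, Lemma~\ref{lem:elliptic} yields $u\in M$ with $\Box u=\nabla''^\ast\xi$. Then $\xi-\nabla''u$ is closed and is killed by $\nabla''^\ast$, so it vanishes.
\end{proof}

Now fix $m\geq0$, and let $J\coloneqq\bigoplus_{j=0}^mS^j$. Let $\iota:J\to J\otimes T$ vanish on $S^0$ and restrict to the inclusions $S^{j+1}\subset S^j\otimes T$. Define a parallel bimodule map
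\[
\Theta\coloneqq(\iota^\ast\otimes1)(1\otimes\fg')-\iota:J\to J\otimes\Omega^1.
\]
For $\nu\geq0$, let $J[\nu]$ denote $J$ with its given braiding and the connection $\nabla+\nu\Theta$.

\begin{propdef}\label{prop:jet}
Each $J[\nu]$ is a holomorphic Hermitian bimodule with curvature $F_J+\nu^2(1\otimes\wedge)(\Theta\otimes1)\Theta$. There is a holomorphic vector bundle $W_m$, the \emph{jet module} of order $m$, whose underlying module has $B$ as a direct summand, such that
\[
\Hom(W_m,M)\cong H^0(M\otimes J[\nu])
\]
for all $\nu>0$, naturally in the holomorphic vector bundle $M$. If $\phi$ corresponds to $s=(s_0,\dotsc,s_m)$, then $s_0$ lies in the range of $\phi$.
\end{propdef}

\begin{proof}
For $x,y\in J$, the definition of $\fg'$ gives $\ip{(\iota^\ast\otimes1)(x\otimes\fg')}{y}=\ip{x}{\iota y}$ in $\Omega^1$. Hence, $\nabla+\nu\Theta$ is Hermitian. Since $\Theta$ is parallel, the term of the curvature that is linear in $\nu$ vanishes by \eqref{eq:torsion}. The curvature is therefore left linear, so $J[\nu]$ is a Hermitian bimodule. The $(0,2)$-part of the curvature is $\nu^2(1\otimes\wedge)(\iota\otimes1)\iota$, which vanishes since $S^{j+2}\subset S^j\otimes\ker\wedge$.

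Rescaling the summands identifies the holomorphic structures for all $\nu>0$, so let $\nu=1$. By the left Leibniz rule, $\nabla_\ell\coloneqq\sigma_J^{-1}\nabla''$ is a flat left $\bar\partial$-connection on $J$. Moreover, $J$ is finitely generated and projective as a left module, because $T=\oT^\ast$ is. Let $W_m$ be the right module of left linear maps $w:J\to B$, with the flat dual connection defined by
\[
\bar\partial(w(y))=(1\otimes w)\nabla_\ell y+(\nabla''w)(y).
\]
Every right linear map $W_m\to M$ is $\phi_s(w)\coloneqq(1\otimes w)s$ for a unique $s\in M\otimes J$. By \eqref{eq:tensor},
\[
(\nabla''\phi_s)(w)=(1\otimes1\otimes w)(1\otimes\sigma_J^{-1})\nabla''s,
\]
so that $\phi_s$ is holomorphic if and only if $s$ is. Finally, the projection $w_0:J\to S^0$ generates a summand of $W_m$ isomorphic to $B$, and $\phi_s(w_0)=s_0$.
\end{proof}

Explicitly, $s$ is holomorphic if and only if $\nabla''s_j=\nu s_{j+1}$ for $j<m$ and $\nabla''s_m=0$. Thus $\Hom(W_m,M)$ is the space $\ker(\nabla'')^{m+1}$ of polyanalytic sections.

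\section{Positive line bimodules}\label{sec:3}

\subsection{Positivity and the semiclassical parameter}

Recall that a Hermitian line bimodule with connection is a Hermitian bimodule whose underlying bimodule is a strong Morita self-equivalence of $B$. Such bimodules are invertible under the tensor product~\cite[\S2.3]{Cac}.

\begin{definition}[cf.~\cite{OSR} and {\cite[\S4.1]{Cac}}]\label{def:positive}
A Hermitian line bimodule with connection $L$ is \emph{positive} whenever:
\begin{enumerate}[leftmargin=*]
\item the braiding $\sigma_L$ preserves the bidegree of forms;
\item for some $\mu>0$, the map $U\coloneqq\mu^{-1}\sigma_L:\Omega^1\otimes L\to L\otimes\Omega^1$ is unitary;
\item $\mathrm{i}F_L(y)=y\otimes\omega$ for all $y\in L$.
\end{enumerate}
\end{definition}

The first two conditions say that $L$ acts on $B$ holomorphically and conformally. They hold with $\mu=1$ for every classical line bundle. Fix a positive line bimodule $L$, and for $k\geq1$ set
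\[
\kappa\coloneqq\mu^{-2},\qquad\lambda_k^2\coloneqq1+\mu^2+\dots+\mu^{2k-2},\qquad h_k\coloneqq\mu^k/\lambda_k.
\]
The number $h_k$ plays the r\^ole of Planck's constant. It tends to zero exactly when $\kappa\geq1$. By the next lemma, $\sigma_L(\omega\otimes y)=\kappa^{-1}y\otimes\omega$, so $\kappa$ is the vertical deformation parameter of~\cite[\S3.4]{Cac}.

\begin{lemma}\label{lem:twist}
Let $E$ be a Hermitian module. The unitaries
\[
(E\otimes(\Omega^1)^{\otimes j})(k)\cong E(k)\otimes(\Omega^1)^{\otimes j}
\]
obtained by iterating $U$ are parallel and respect $g$, $\fg$, and $\sigma$. Under these identifications, every right linear map $\phi$ of Hermitian modules satisfies
\begin{equation}\label{eq:slow}
\nabla(\phi\otimes1_{L^{\otimes k}})=\mu^k\,\nabla\phi\otimes1,
\end{equation}
and
\begin{equation}\label{eq:curv}
\hat F_{E(k)}=\lambda_k^2\bigl(1\otimes\fg+h_k^2\hat F_E\otimes1\bigr),\qquad R_{E(k)}=\lambda_k^2\bigl(1+h_k^2R_E\otimes1\bigr).
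\end{equation}
Moreover, rows $x$ in $E$ and $y$ in $L^{\otimes k}$ satisfy
\begin{equation}\label{eq:leibniz}
\|\Delta(x\otimes y)\|\leq\mu^{2k}\|\Delta x\|\|y\|+2\mu^k\|g\|\|\nabla x\|\|\nabla y\|+\|x\|\|\Delta y\|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:torsion} and the left Leibniz rule for $\du_\nabla$, we have $(1\otimes\wedge)\nabla U=0$. Since $\wedge$ is injective on $\oT\otimes T$ and on $T\otimes\oT$, it follows that $\nabla''U=0$ on $\oT\otimes L$ and $\nabla'U=0$ on $T\otimes L$. Since $U$ is unitary, $U^\ast\nabla U$ is a difference of Hermitian connections, so each of its two components determines the other. Thus $U$ is parallel.

In particular, $U$ intertwines the braidings, which says that it respects $\sigma$. By \eqref{eq:herm}, unitarity of $U$ says that it respects $g$. It therefore also respects the dual coevaluation $\fg$. Now \eqref{eq:slow} is \eqref{eq:der}, and the first part of \eqref{eq:curv} follows from \eqref{eq:tensor} by induction on $k$. Applying it to $E\otimes T$ and using \eqref{eq:snake} gives the second part.

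Finally, since $U$ is parallel, applying \eqref{eq:tensor} twice writes $\nabla\nabla(x\otimes y)$ as the sum of $\mu^{2k}\nabla\nabla x\otimes y$, of $x\otimes\nabla\nabla y$, and of $\mu^k(1\otimes(1+\sigma))(\nabla x\otimes\nabla y)$. Applying $1\otimes g$ gives \eqref{eq:leibniz}.
\end{proof}

\subsection{The two r\'egimes}

We need a substitute for a partition of unity at the magnetic length $\lambda_k^{-1}$, together with a good gauge on each of its pieces. In the following definition, $w_k^{-1}$ is the volume of one piece.

\begin{definition}\label{def:regular}
We call $L$ \emph{regular} whenever there are numbers $w_k>0$, rows $f_k$ in $L^{\otimes k}$, and a constant $C_0$, such that $\sup_kV(t\lambda_k^{-2})/w_k<\infty$ for each $t>0$, and
\[
\tfrac12\leq f_kf_k^\ast\leq1,\qquad\|\nabla f_k\|\leq C_0\lambda_k,\qquad\|\Delta f_k\|\leq C_0\lambda_k^2,\qquad w_k^{1/2}\|f_k\|_2\leq C_0.
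\]
\end{definition}

\begin{proposition}\label{prop:regimes}
If $\kappa>1$, then $L$ is regular. If $\kappa=1$, then $B$ satisfies the Bochner condition.
\end{proposition}

\begin{proof}
First, suppose that $\mu<1$. Then $\lambda_k$ is bounded, so we may take $w_k=1$. Let $e$ be a basis for $L$, and set $f_k\coloneqq e^{\otimes k}$. Then $f_kf_k^\ast=1$ and $\|f_k\|_2\leq\|f_k\|=1$. By \eqref{eq:tensor} and \eqref{eq:leibniz},
\begin{align*}
\|\nabla f_{k+1}\|&\leq\mu\|\nabla f_k\|+\|\nabla e\|,\\
\|\Delta f_{k+1}\|&\leq\mu^2\|\Delta f_k\|+2\mu\|g\|\|\nabla f_k\|\|\nabla e\|+\|\Delta e\|.
\end{align*}
Hence, both sequences are bounded.

Now, suppose that $\mu=1$, and define a bimodule map on $T$ by
\[
\Xi(\alpha)\coloneqq\sigma_1\sigma_2(\fg\otimes\alpha)-\alpha\otimes\fg.
\]
Compute the curvature of $L^{\otimes k}\otimes T\cong T(k)$ once by \eqref{eq:tensor} and once by \eqref{eq:curv}. Comparison gives $k\|1_{L^{\otimes k}}\otimes\Xi\|\leq2\|\hat F_T\|$. Since $L$ is invertible, the left-hand side is $k\|\Xi\|$, so that $\Xi=0$.

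Next, $\sigma^2=1$ on tensors of mixed type, because $\wedge\sigma=-\wedge$ and $\wedge$ is injective on each of $\oT\otimes T$ and $T\otimes\oT$. Moreover, $\sigma_2\sigma_1(\alpha\otimes\fg)=\fg\otimes\alpha$, because $\fg$ is parallel. Together with $\Xi=0$, these give $\sigma_2^2(\fg\otimes\alpha)=\fg\otimes\alpha$. By \eqref{eq:snake}, it follows that $\sigma^2=1$ on $T\otimes T$. Hence, $\sigma=1$ on $\ran(1+\sigma)$, and we may take $\delta_j=1$.
\end{proof}

\begin{example}\label{ex:cl2}
Continuing from Example~\ref{ex:cl1}, let $L$ be a positive line bundle on $X$, and take its curvature as the K\"ahler form. Then $L$ is regular with $w_k=k^n$. Indeed, cover $X$ with bounded overlap by balls of radius $k^{-1/2}$. Choose subordinate real functions $\chi_i$ with $\sum_i\chi_i^2=1$, $\du\chi_i=O(k^{1/2})$, and $\Delta\chi_i=O(k)$. Let $y_i$ be a unit section of $L$ in radial gauge on the $i$th ball, so that $\nabla y_i=O(k^{-1/2})$ and $\Delta y_i=O(1)$. Then $f_k\coloneqq(\chi_iy_i^{\otimes k})_i$ has the required properties.

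Suppose that $\bT^d$ also acts on $L$ and preserves its connection. Replace each entry of $f_k$ by its weight components. By Parseval's identity, this preserves all four bounds, and finitely many components suffice for $f_kf_k^\ast\geq\frac12$. Tensoring each component with the unitary monomial that makes it invariant shows that the Connes--Landi deformation of $L$ is regular.
\end{example}

\begin{example}\label{ex:rm2}
Continuing from Example~\ref{ex:rm1}, let $\theta$ be a real quadratic irrationality. Let $\gamma\in\mathrm{SL}(2,\mathbb Z)$ fix $\theta$, with $\epsilon\coloneqq\gamma_{21}\theta+\gamma_{22}>1$. The corresponding Heisenberg bimodule over $C^\infty_\theta(\bT^2)$ has braiding $e^i\otimes y\mapsto\epsilon^{-1}y\otimes e^i$ and non-zero constant curvature~\cite[\S2.3]{Cac}. Let $L$ be its $n$-fold external tensor power, which is a line bimodule over an NC $2n$-torus. Then $\mathrm{i}F_L$ is a constant symplectic form. Every compatible constant complex structure makes $L$ positive, with $\kappa=\epsilon^2>1$. These complex structures form a Siegel half-space of dimension $n(n+1)/2$, so they are generally not products.
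\end{example}

\begin{example}\label{ex:q2}
Continuing from Example~\ref{ex:q1}, let $L\coloneqq P_1$. Then $\mu=q^{-1}$, and the curvature of $L$ is $-q^{-2}e^+e^-={\wedge}(\fg)$. Hence, $L$ is positive, with $\kappa=q^2>1$.
\end{example}

\section{The embedding theorem}\label{sec:4}

We now assume the hypotheses of Theorem~\ref{thm:main}. By Proposition~\ref{prop:regimes}, the Bochner condition holds and $L$ is regular. We drop the index from $\lambda_k\geq1$ and $h_k\to0$, and we use the rescaled quantities
\[
D\coloneqq\lambda^{-1}\nabla'',\qquad N\coloneqq D^\ast D,\qquad|v|\coloneqq w_k^{1/2}\|v\|_2.
\]
The letter $C$ denotes constants independent of $k$.

\subsection{Ampleness}

\begin{theorem}\label{thm:ample}
There exists $m\geq0$ with the following property. For every holomorphic vector bundle $E$ and all large $k$, we have
\[
H^1(E(k))=H^1(E(k)\otimes J[1])=0,
\]
and there is a holomorphic surjection $W_m^r\to E(k)$ for some $r$.
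\end{theorem}

The first two lemmata provide $\mathrm{C}^\ast$-norm estimates that are uniform in $k$.

\begin{lemma}\label{lem:sup}
Let $M_k$ be Hermitian modules with $\|K_{M_k}\|\leq a\lambda^2$. For $t>0$, there is a constant $C_t$, depending only on $t$, $a$, and $L$, such that all rows $v$ in $M_k$ satisfy
\[
\|\mathrm{e}^{-tN}v\|\leq C_t|v|,\qquad\|v-\mathrm{e}^{-tN}v\|\leq t\mathrm{e}^{at}\|Nv\|.
\]
Hence, if $|v_k|\to0$ and $\|Nv_k\|$ is bounded, then $\|v_k\|\to0$.
\end{lemma}

\begin{proof}
The first estimate follows from regularity and Proposition~\ref{prop:dia} at time $t/2\lambda^2$. The second follows from the same proposition, since $v-\mathrm{e}^{-tN}v=\int_0^t\mathrm{e}^{-sN}Nv\,\du s$. For the last claim, add the two estimates, let $k\to\infty$, and then let $t\to0$.
\end{proof}

\begin{lemma}\label{lem:jets}
For each $m$, there exists $\varepsilon>0$ with the following property. Let $E$ be a holomorphic Hermitian module, and set $\tilde M\coloneqq E(k)\otimes J[\varepsilon\lambda]$. For all large $k$:
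\begin{enumerate}[leftmargin=*]
\item $H^1(\tilde M)=0$, and $|(1-\Pi)v|\leq2|Dv|$ for every row $v$ in $\tilde M$;
\item $\|s\|+\lambda^{-1}\|\nabla's\|\leq C|s|$ for every row $s$ in $H^0(\tilde M)$.
\end{enumerate}
Moreover, Lemma~\ref{lem:sup} applies to $\tilde M$.
\end{lemma}

\begin{proof}
Since $U$ is unitary and respects $\sigma$, we have $E(k)\otimes J[0]\cong(E\otimes J[0])(k)$. By \eqref{eq:curv} and Proposition-Definition~\ref{prop:jet},
\begin{align*}
\lambda^{-2}\hat F_{\tilde M}&=1\otimes\fg+h^2\hat F_{E\otimes J[0]}\otimes1+\varepsilon^2\,1\otimes\psi,\\
\lambda^{-2}R_{\tilde M}&=1+h^2R_{E\otimes J[0]}\otimes1+\varepsilon^2\,1\otimes\psi',
\end{align*}
where $\psi$ and $\psi'$ are parallel bimodule maps on $J[0]$ and $J[0]\otimes T$ that depend only on $m$. Choose $\varepsilon$ with $\varepsilon^2\|\psi'\|\leq\frac12$. Then $\re R_{\tilde M}\geq\lambda^2/4$ for large $k$, so Lemma~\ref{lem:hormander} gives (1).

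The first formula shows that $\|\hat F_{\tilde M}\|\leq C\lambda^2$, so Lemma~\ref{lem:sup} applies to both $\tilde M$ and $\tilde M\otimes\oT$. It also shows that $\|\nabla\hat F_{\tilde M}\|\leq C\lambda^3$. Indeed, for the connection of $E(k)\otimes J[0]$, the first and third terms are parallel and the second is controlled by \eqref{eq:slow}. The connection of $\tilde M$ differs from this one by a right linear map of norm $O(\lambda)$.

Now, let $s$ be a row in $H^0(\tilde M)$. Then $s=\mathrm{e}^{-N}s$, so that $\|s\|\leq C|s|$. Set $\xi\coloneqq\lambda^{-1}\nabla's$. By \eqref{eq:ricci}, we have $|\xi|\leq C|s|$ and $\nabla''\nabla's=-\hat F_{\tilde M}s$. Hence,
\[
N\xi=\lambda^{-3}(1\otimes g)\bigl((\nabla'\hat F_{\tilde M})s+(\hat F_{\tilde M}\otimes1)\nabla's\bigr),
\]
so that $\|N\xi\|\leq C(\|s\|+\|\xi\|)$. Lemma~\ref{lem:sup} now gives
\[
\|\xi\|\leq C_t|\xi|+Ct(\|s\|+\|\xi\|)\qquad(0<t\leq1).
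\]
Fixing a small $t$ proves (2).
\end{proof}

Next, we show that sections of bounded energy already generate $E(k)$.

\begin{lemma}\label{lem:frame}
There exists $\Lambda>0$ with the following property. For every Hermitian module $E$ and all large $k$, there are rows $f$ and $u$ in $E(k)$, such that the entries of $u$ lie in the spectral subspace $\{N\leq\Lambda\}$ and
\[
ff^\ast\geq\tfrac12,\qquad\|u-f\|\leq\tfrac14,\qquad|u|+\|Nu\|\leq C.
\]
\end{lemma}

\begin{proof}
Let $x$ be a basis for $E$, and set $f\coloneqq x\otimes f_k$. Since $xx^\ast=1$, we have $\frac12\leq ff^\ast\leq1$ and $|f|\leq|f_k|\leq C_0$. By \eqref{eq:leibniz} and \eqref{eq:curv},
\[
\lambda^{-2}\|\Delta f\|\leq C_0+O(h),\qquad\lambda^{-2}\|K_{E(k)}\|\leq\|g(\fg)\|+O(h^2).
\]
Hence, there is a constant $a$, independent of $E$, that bounds $|f|$, $\|Nf\|$, and $\lambda^{-2}\|K_{E(k)}\|$ for large $k$. Choose $t>0$ with $2ta\mathrm{e}^{2at}\leq\frac18$, and then $\Lambda>0$ with $C_ta\mathrm{e}^{-t\Lambda}\leq\frac18$. Let $Q$ be the spectral projection of $N$ for $[0,\Lambda]$, and set $u\coloneqq\mathrm{e}^{-2tN}Qf$. By Lemma~\ref{lem:sup},
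\[
\|f-u\|\leq\|f-\mathrm{e}^{-2tN}f\|+C_t|\mathrm{e}^{-tN}(1-Q)f|\leq\tfrac14.
\]
Finally, $|u|\leq a$ and $\|Nu\|\leq C_t|\mathrm{e}^{-tN}NQf|\leq C_t\Lambda a$.
\end{proof}

The last lemma shows that sections of bounded energy are almost polyanalytic.

\begin{lemma}\label{lem:ladder}
Suppose that $\delta_0+\dots+\delta_m\geq\Lambda+1$, and let $E$ be a holomorphic Hermitian module. Every row $u$ in the spectral subspace $\{N\leq\Lambda\}$ of $E(k)$ satisfies
\[
|D^ju|\leq C|u|\quad(j\leq m),\qquad|D^{m+1}u|\leq Ch^2|u|.
\]
\end{lemma}

\begin{proof}
Identify $E(k)\otimes T^{\otimes j}$ with $E_j(k)$, where $E_j\coloneqq E\otimes T^{\otimes j}$. By \eqref{eq:weitz} and \eqref{eq:curv},
\begin{equation}\label{eq:wick}
DD^\ast=D^\ast\sigma_{j+1}^{-1}D+1+h^2R_{E_j}\otimes1\quad\text{on }E_{j+1}(k).
\end{equation}
We claim that, on $E(k)$,
\begin{equation}\label{eq:ladder}
D^jN=\Bigl(D^\ast\zeta_jD+\sum_{i<j}\zeta_i\Bigr)D^j+h^2\sum_{i\leq j}\phi_{ij}D^i,
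\end{equation}
where each $\phi_{ij}$ is a polynomial in $h$ whose coefficients have the form $\phi\otimes1$, for right linear maps $\phi:E_i\to E_j$ independent of $k$. This is trivial for $j=0$. For the inductive step, apply $D$ to \eqref{eq:ladder}. Since the $\zeta_i$ are parallel and $\zeta_{j+1}=\sigma_{j+1}^{-1}\zeta_j$, Equation~\eqref{eq:wick} produces the main term for $j+1$ and the error $h^2(R_{E_j}\zeta_j\otimes1)D^{j+1}$. The old errors keep their form, since by \eqref{eq:slow},
\[
D(\phi\otimes1)=(\phi\otimes1_T\otimes1)D+h\,\nabla''\phi\otimes1.
\]

Let $Z$ and $Y_j$ be the restrictions of $N$ and $D^j$ to the finite-dimensional Hilbert space $\{N\leq\Lambda\}$. Set $X_j\coloneqq Y_j^\ast Y_j$ and $z_j\coloneqq\sum_{i<j}\delta_i$. For the rest of this proof, norms are Hilbert space operator norms. Multiply \eqref{eq:ladder} on the left by $Y_j^\ast$. By \eqref{eq:sym} and the Bochner condition,
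\[
\re(X_jZ)\geq\delta_jX_{j+1}+z_jX_j-Ch^2\|Y_j\|\sum_{i\leq j}\|Y_i\|.
\]
Since $0\leq Z\leq\Lambda$ and $\delta_j>0$, induction gives $\|Y_j\|\leq C$ for $j\leq m+1$. Now take $j=m+1$, and evaluate at a unit eigenvector for the largest eigenvalue of $X_{m+1}$. We obtain
\[
\Lambda\|Y_{m+1}\|^2\geq(\Lambda+1)\|Y_{m+1}\|^2-Ch^2\|Y_{m+1}\|,
\]
so that $\|Y_{m+1}\|\leq Ch^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
Choose $\Lambda$ by Lemma~\ref{lem:frame}, then $m\geq1$ as in Lemma~\ref{lem:ladder}, and then $\varepsilon$ by Lemma~\ref{lem:jets}. None of these depends on $E$. Equip $E$ with a Hermitian metric and its Chern connection. The two vanishing statements follow from Lemma~\ref{lem:jets}(1) for the orders $0$ and $m$.

Let $f$ and $u$ be the rows of Lemma~\ref{lem:frame}. In $\tilde M=E(k)\otimes J[\varepsilon\lambda]$, define rows
\[
\tilde u\coloneqq(u,\varepsilon^{-1}Du,\dotsc,\varepsilon^{-m}D^mu),\qquad s\coloneqq\Pi\tilde u.
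\]
Since $D\tilde u=(0,\dotsc,0,\varepsilon^{-m}D^{m+1}u)$, Lemmata~\ref{lem:ladder} and~\ref{lem:jets}(1) give
\[
|s|\leq C,\qquad|s_0-u|\leq|s-\tilde u|\leq Ch^2.
\]
Moreover, $Ds_0=\varepsilon s_1$, so that $Ns_0=-\varepsilon\lambda^{-1}(1\otimes g)\nabla's_1$. The connections of $\tilde M$ and $E(k)\otimes J[0]$ differ by $O(\lambda)$, so Lemma~\ref{lem:jets}(2) shows that $\|Ns_0\|\leq C$. Thus $\|N(s_0-u)\|$ is bounded, and Lemma~\ref{lem:sup} gives $\|s_0-u\|\to0$.

For large $k$, we therefore have $\|s_0-f\|\leq\frac12$. Since $ff^\ast\geq\frac12$, it follows that
\begin{equation}\label{eq:lower}
s_0s_0^\ast\geq\bigl(2^{-1/2}-\tfrac12\bigr)^2>\tfrac1{25}.
\end{equation}
By Lemma~\ref{lem:elliptic}(1), $s_0s_0^\ast$ is invertible in $\End_B(E(k))$, so the entries of $s_0$ generate $E(k)$. By Proposition-Definition~\ref{prop:jet}, the entries of $s$ define a holomorphic surjection $W_m^r\to E(k)$.
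\end{proof}

\subsection{The homogeneous coordinate ring}

Set $W\coloneqq W_m$, with $m$ as in Theorem~\ref{thm:ample}, and define
\[
\Gamma(E)\coloneqq\bigoplus_{k\geq0}\Hom(W,E(k)),\qquad\cA\coloneqq\Gamma(W).
\]
All homogeneous components are finite-dimensional. For $s\in\Gamma(E)_k$ and $a\in\cA_l$, set $s\cdot a\coloneqq(s\otimes1_{L^{\otimes l}})\circ a$. This makes $\cA$ a graded algebra and $\Gamma(E)$ a graded right $\cA$-module. Following Artin--Zhang~\cite{AZ}, let $\tails(\cA)$ be the category of finitely generated graded right $\cA$-modules, whose arrows $G\to G'$ are the elements of the direct limit over $l$ of the spaces of graded module maps $G_{\geq l}\to G'_{\geq l}$. We call a sequence of graded modules exact in $\tails(\cA)$ if it is exact in all large degrees.

\begin{theorem}\label{thm:gaga}
The algebra $\cA$ is finitely generated, and $\Gamma$ is an exact and fully faithful functor from holomorphic vector bundles to $\tails(\cA)$.
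\end{theorem}

\begin{proof}
Given Theorem~\ref{thm:ample}, we can follow Serre's formal argument, cf.~\cite{AZ,Pol}. A holomorphic surjection splits as a module map, so its kernel is a holomorphic vector bundle. Hence, exactness follows from Proposition-Definition~\ref{prop:jet}, the long exact sequence in cohomology, and the vanishing of $H^1(E(l)\otimes J[1])$ for all $E$ and large $l$.

Twisting by $L$ is an autoequivalence of the category of holomorphic vector bundles. Thus, Theorem~\ref{thm:ample} gives a surjection $W(-k)^r\to E$ for every large $k$. By exactness, the corresponding elements $s_1,\dotsc,s_r\in\Gamma(E)_k$ generate $\Gamma(E)_l$ for all large $l$. Hence, $\Gamma(E)$ is finitely generated. For $E=W$, this says that $\cA_l=\cA_k\cA_{l-k}$ for a fixed $k\geq1$ and all large $l$, so $\cA$ is a finitely generated algebra.

A holomorphic map that kills $\Gamma(E)_k$ for some large $k$ kills $E$, so $\Gamma$ is faithful. To prove fullness, let $\psi:\Gamma(E)_{\geq l}\to\Gamma(E')_{\geq l}$ be a graded module map. Choose an exact sequence
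\[
W(-k')^{r'}\to W(-k)^r\to E\to0,\qquad k'\geq k\geq l,
\]
given by $a_{ij}\in\cA_{k'-k}$ and $s_i\in\Gamma(E)_k$. Then $\sum_i\psi(s_i)a_{ij}=\psi(\sum_is_ia_{ij})=0$. Hence, the map $W(-k)^r\to E'$ given by the $\psi(s_i)$ descends to a holomorphic map $\phi:E\to E'$. The maps $\Gamma(\phi)$ and $\psi$ agree on the $s_i$, and therefore in all large degrees.
\end{proof}

\begin{example}[Kodaira~\cite{Kodaira}]\label{ex:cl3}
Continuing from Example~\ref{ex:cl2}, let us recover the classical theorem. Suppose that $x\in X$ is a base point of every positive power of $L$. After trivialising $L$ at $x$, evaluation maps $\cA_{\geq1}$ onto a subalgebra of $\End(W_x)$. The trace of an element of $\cA_k$ is a holomorphic section of $L^{\otimes k}$, so the trace vanishes on this subalgebra. The subalgebra is therefore nilpotent, and its ranges cannot span $W_x$. This contradicts Theorem~\ref{thm:ample} for $E=W$. By compactness, some power of $L$ has no base point. By positivity, the resulting map to projective space is finite, so that $L$ is ample.
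\end{example}

\begin{example}[cf.\ Polishchuk~\cite{Pol}]\label{ex:rm3}
By Theorem~\ref{thm:gaga}, each torus of Example~\ref{ex:rm2} is an NC projective variety, for every $n$ and every compatible complex structure. The case $n=1$ shows that we cannot always take $W=B$. Indeed, let $\theta'$ be the Galois conjugate of $\theta$. The module $L^{\otimes k}$ has rank $\epsilon^k$ with respect to the trace, while by~\cite[Prop.~2.5]{PS},
\[
\dim H^0(L^{\otimes k})=|(\gamma^k)_{21}|=\frac{\epsilon^k-\epsilon^{-k}}{|\theta-\theta'|}.
\]
Suppose that $|\theta-\theta'|\geq1$, as for the golden ratio. Then the dimension is less than the rank, so no positive power of $L$ is generated by its holomorphic sections.
\end{example}

\begin{example}\label{ex:q3}
In Example~\ref{ex:q2}, on the other hand, we may take $W=B$. Indeed, the basis $f_k=(a,qc)^{\otimes k}$ is holomorphic, so the row $f$ of Lemma~\ref{lem:frame} satisfies $|Df|\leq Ch$. By Lemmata~\ref{lem:jets} and~\ref{lem:sup} with $m=0$, it follows that $\|\Pi f-f\|\to0$. The algebra $\cA$ is then the quantum plane~\cite{KLVS}.
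\end{example}

\subsection{Berezin--Toeplitz quantisation}

It remains to show that sections `separate points'. Let $\tilde M\coloneqq L^{\otimes k}\otimes J[\varepsilon\lambda]$, and give $\Gamma(B)_k\cong H^0(\tilde M)$ the $L^2$-inner product. Let $\Phi$ be the row given by an orthonormal basis multiplied by $w_k^{-1/2}$, so that $|\Phi|=1$. Define the \emph{Bergman density}
\[
\rho_k\coloneqq\Phi_0\Phi_0^\ast\in\End_B(L^{\otimes k})=B.
\]
By Lemma~\ref{lem:jets}(2), $\rho_k\leq C$. The row $s$ in \eqref{eq:lower} for $E=B$ is $\Phi$ times a scalar matrix of norm $|s|\leq C$, so that also $\rho_k\geq C^{-1}$ for large $k$. Hence, we obtain unital completely positive maps
\begin{align*}
\cT_k&:\fB\to\End_{\bC}(\Gamma(B)_k),&\cT_k(b)&\coloneqq\Pi b\Pi,\\
\beta_k&:\End_{\bC}(\Gamma(B)_k)\to\fB,&\beta_k(x)&\coloneqq\rho_k^{-1/2}\Phi_0\,x\,\Phi_0^\ast\rho_k^{-1/2}.
\end{align*}
In the commutative case with $m=0$, the map $\beta_k$ pulls back the standard coordinate functions on projective space along the Kodaira map.

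\begin{theorem}[cf.\ Bordemann--Meinrenken--Schlichenmaier~\cite{BMS}]\label{thm:toeplitz}
For all $a,b\in\fB$,
\[
\|\beta_k\cT_k(b)-b\|\to0,\qquad\|\cT_k(ab)-\cT_k(a)\cT_k(b)\|\to0,\qquad\|\cT_k(b)\|\to\|b\|.
\]
Hence, $\fB$ is nuclear and quasidiagonal, and it is generated by the elements $s_0t_0^\ast$ for $s,t\in\Gamma(B)_k$ and $k\geq1$.
\end{theorem}

\begin{proof}
By density, let $b\in B$, which we view as an endomorphism of $\tilde M$. It commutes with $1\otimes\Theta$, so its derivative $\eta\coloneqq\nabla''b$ can be computed in $L^{\otimes k}\otimes J[0]$. By \eqref{eq:slow}, we have $\|\eta\|\leq C\mu^k$ and, for the connection of $\tilde M$, $\|\nabla'\eta\|\leq C\lambda$. Set
\[
v\coloneqq(1-\Pi)(b\Phi)=b\Phi-\Phi\,\cT_k(b).
\]
Since $D(b\Phi)=\lambda^{-1}\eta\Phi$, Lemma~\ref{lem:jets}(1) gives $|v|\leq Ch$. This says that $\|(1-\Pi)b\Pi\|\leq Ch$ on $L^2(\tilde M)$, which proves the second limit.

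Next, by Lemma~\ref{lem:jets}(2), the row
\[
Nv=N(b\Phi)=-\lambda^{-2}(1\otimes g)\bigl((\nabla'\eta)\Phi+(\eta\otimes1)\nabla'\Phi\bigr)
\]
is bounded, so that $\|v\|\to0$ by Lemma~\ref{lem:sup}. Hence, $\Phi_0\cT_k(b)\Phi_0^\ast-b\rho_k\to0$. Applying this to $b^\ast$ and taking adjoints shows that $[b,\rho_k]\to0$. The spectra of the $\rho_k$ lie in a fixed compact subset of $(0,\infty)$, so $[b,\rho_k^{-1/2}]\to0$ as well. This proves the first limit. The third follows from the first, since $\cT_k$ and $\beta_k$ are contractive.

The first limit is the completely positive approximation property, and the other two are quasidiagonality. Finally, the range of $\beta_k$ lies in the $\mathrm{C}^\ast$-algebra generated by the elements $s_0t_0^\ast$.
\end{proof}

Theorems~\ref{thm:ample}, \ref{thm:gaga}, and~\ref{thm:toeplitz} together prove Theorem~\ref{thm:main}.

\end{document}
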